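\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{THEOREM}{Theorem}[section]
\newtheorem{LEMMA}{Lemma}[section]
\newenvironment{PROOF}{\par\noindent{\bf Proof}.}{\ \rule[-1pt]{4pt}{8pt}\par\vspace{2ex}}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Me}{\mathcal{M}_\varepsilon}
\newcommand{\Mo}{\mathcal{M}_0}
\newcommand{\Fe}{\mathcal{F}_\varepsilon}
\newcommand{\Ke}{\mathcal{K}_\varepsilon}
\newcommand{\Le}{\mathcal{L}_\varepsilon}

\begin{document}

\begin{center}
{\large\textbf{A SHORT PROOF OF THE FAST-FIBER THEOREM FOR THE}}\\[1ex]
{\large\textbf{COMPUTATIONAL SINGULAR PERTURBATION METHOD}}\\[2ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{small}
\noindent\textbf{Abstract.}
The Computational Singular Perturbation (CSP) method separates the fast
and slow directions of a system of ordinary differential equations by
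repeatedly refining a basis. Zagaris, Kaper, and Kaper proved that $q$
refinements determine the tangent spaces to the fast fibers up to an
error $\Oh(\eps^{q+1})$. This paper gives a short proof of their
theorem. The error is measured with the derivative of the map that
sends a point to the base point of its fiber. It then satisfies an
exact linear recursion, each term of which gains a factor $\eps$ on the
slow manifold. The companion theorem on the slow manifold is proved
along the way. The argument also shows that the fibers keep their full
accuracy when they are evaluated on the CSP manifold of the preceding
order.
\end{small}

\section{Introduction}\label{s-intro}

Lam and Goussis~\cite{L93,LG94} introduced the Computational Singular
Perturbation (CSP) method to simplify stiff models of chemical
kinetics. The method generates a sequence of point-dependent bases of
the phase space. Each basis yields an approximate slow manifold and a
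family of approximate fast directions along it.

For fast--slow systems with a small parameter $\eps$, the accuracy of
these objects was determined by Zagaris, Kaper, and Kaper. They treated
the slow manifold in~\cite{ZKK1}. In~\cite[Theorem~3.2]{ZKK2} they
showed that, after $q$ iterations, the fast directions agree through
order $\eps^q$ with the tangent spaces to Fenichel's fibers. Their
proof takes several estimates from~\cite{ZKK1} and then follows, by
induction, the blocks of the CSP operator, of the transition matrix to
an ideal basis, and of the inverse of that matrix. The same authors
developed the geometry of the method in~\cite{ZKK3,KKZ}, and Lizarraga
and Wechselberger~\cite{LW} adapted it to systems in nonstandard form.
Kristiansen, Br{\o}ns, and Starke~\cite{KBS} obtained exponentially
accurate fiber directions for analytic systems with a different
iteration.

In this paper we prove the fiber theorem, under its original
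hypotheses, by following a single matrix. Let $\pi$ give the slow
coordinates of the base point of a fiber, and let $A_1^{(q)}$ be the
fast part of the $q$th basis. The columns of $A_1^{(q)}$ are tangent to
the fibers exactly when $E_q=(D\pi)A_1^{(q)}$ vanishes. We show that
$E_{q+1}$ is a linear expression in $E_q$ and $dE_q/dt$, in which the
coefficients of $E_q$ are $\Oh(\eps)$. On the slow manifold $d/dt$ also
supplies a factor $\eps$, and the theorem follows. The only result we
import is Fenichel's theorem, which defines the objects being
approximated.

The ingredients have precedents. The view of the refinement as a
time-dependent power iteration goes back to Lam and
Goussis~\cite{L93,LG94}. The gain of one order per time derivative
underlies Kreiss's bounded derivative principle~\cite{K79} and the
zero-derivative principle~\cite{GKKZ}, and it is used
in~\cite{ZKK1,ZKK2}. The link between the latter principle and CSP, on
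which Section~\ref{ss-slowproof} rests, is due to~\cite{ZKK3}. The
differentiated invariance equation for $\pi$ is a form of the adjoint
equation of Roberts~\cite{R} and is close to a computation
in~\cite[Lemma~3.1]{ZKK2}. Our contribution is to combine these ideas
into the recursion for $E_q$ and to base the proof on it. (We know
\cite{ZKK3,KKZ} from secondary accounts, chiefly~\cite{LW}, so our
detailed comparisons are with~\cite{ZKK1,ZKK2}.)

Section~\ref{s-fenichel} fixes the setting. Section~\ref{s-csp}
describes the algorithm and states the two theorems, and
Section~\ref{s-proof} proves them. Section~\ref{s-mmh} illustrates the
recursion on the Michaelis--Menten--Henri model, and
Section~\ref{s-disc} discusses the argument and its sharpness.

\section{Slow Manifolds and Fast Fibers}\label{s-fenichel}

Let $x=(y,z)\in\mathbf{R}^m\times\mathbf{R}^n$ satisfy
\begin{equation}\label{system}
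  \frac{dx}{dt}=g(x,\eps)
  =\begin{pmatrix}\eps g_1(y,z,\eps)\\ g_2(y,z,\eps)\end{pmatrix},
\end{equation}
where $g_1$ and $g_2$ are smooth ($C^\infty$). Let $K\subset\mathbf{R}^m$
be a compact domain and $h_0$ a smooth function on $K$ with
$g_2(y,h_0(y),0)=0$. We denote the graph of $h_0$ by $\Mo$ and assume
that the eigenvalues of $D_zg_2$ have negative real parts on $\Mo$ at
$\eps=0$.

Throughout, $D$ is the derivative with respect to $x$, and
$du/dt=(Du)g$ for any function $u(x,\eps)$, entry by entry if $u$ is a
matrix. All $\Oh$-estimates refer to $\eps\downarrow0$ and are uniform
in $y\in K$.

\begin{THEOREM}[Fenichel {\cite[Theorem~9.1]{F79}}; see also \cite{J95}]
\label{t-fenichel}
Let $2\le r<\infty$. For all sufficiently small $\eps\ge0$, the
following statements hold over a neighborhood of $K$.
\begin{enumerate}
\item[(i)] There is a function $h_\eps(y)$, of class $C^r$ in
$(y,\eps)$ and equal to $h_0$ at $\eps=0$, whose graph $\Me$ is locally
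invariant.
\item[(ii)] A neighborhood of $\Mo$ is foliated by fast fibers
$\Fe^p$, $p\in\Me$. The fiber through $p=(\eta,h_\eps(\eta))$ is a
graph $y=\varphi(\eta,z,\eps)$, where $\varphi$ is of class $C^r$ and
$\varphi(\eta,z,0)=\eta$.
\item[(iii)] If $x(t)$ and $p(t)\in\Me$ are solutions with
$x(0)\in\Fe^{p(0)}$, then $x(t)\in\Fe^{p(t)}$ for small $t\ge0$.
\end{enumerate}
\end{THEOREM}

The flow on $\Me$ is $dy/dt=\eps G(y,\eps)$, with
$G(y,\eps)=g_1(y,h_\eps(y),\eps)$. Solving $y=\varphi(\eta,z,\eps)$ for
$\eta$ gives a $C^r$ map $\eta=\pi(y,z,\eps)$ whose level sets are the
fibers. By (ii) and (iii),
\begin{equation}\label{pi}
  \pi(y,z,0)=y,\qquad (D\pi)\,g=\eps\,G(\pi,\eps).
\end{equation}
Both identities hold on a compact neighborhood $W$ of $\Mo$, which we
take so small that $D_zg_2(y,z,0)$ is invertible on $W$.

The tangent space $\mathcal{T}_p\Fe$ to the fiber at $p=(y,h_\eps(y))$
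is the kernel of $D\pi$ at $p$. Thus
\begin{equation}\label{X}
  \mathcal{T}_p\Fe=\{(Xw,w):w\in\mathbf{R}^n\},\qquad
  X(y,\eps)=-\left.(D_y\pi)^{-1}D_z\pi\right|_{p}.
\end{equation}
We call $X$ the slope of $\mathcal{T}_p\Fe$. The asymptotic expansion of
a subspace means that of its slope, which does not depend on a choice
of basis.

\section{The CSP Method}\label{s-csp}

We use the algorithm and definitions of~\cite[Section~3]{ZKK2}.

\subsection{The CSP Algorithm}

Let $A=(A_1,A_2)$ be an invertible matrix function of $(x,\eps)$, where
$A_1$ has $n$ columns and $A_2$ has $m$. Let $B^1$ and $B^2$ consist of
the first $n$ and last $m$ rows of $B=A^{-1}$. With the Lie bracket
$[a,g]=(Dg)a-da/dt$ taken column by column, put
\begin{equation}\label{Lambda}
  \Lambda=B[A,g]
  =\begin{pmatrix}\Lambda^{11}&\Lambda^{12}\\
                  \Lambda^{21}&\Lambda^{22}\end{pmatrix},
  \qquad \Lambda^{ij}=B^i[A_j,g].
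\end{equation}
The amplitudes $f=Bg$ have components $f^i=B^ig$. Since $g=Af$ and
$dg/dt=(Dg)g$, we have $A\,df/dt=[A,g]f$, that is,
\begin{equation}\label{f-ode}
  \frac{df}{dt}=\Lambda f .
\end{equation}

The iteration starts from any constant invertible matrix $A^{(0)}$ with
\begin{equation}
  A_1^{(0)}=\begin{pmatrix}0\\ S\end{pmatrix},
\end{equation}
where $S$ is an invertible $n\times n$ matrix. Given $A^{(q)}$, with
associated $B_{(q)}$, $\Lambda_{(q)}$, and $f_{(q)}$, one sets
\begin{equation}\label{UL}
  U_{(q)}=(\Lambda^{11}_{(q)})^{-1}\Lambda^{12}_{(q)},\qquad
  L_{(q)}=\Lambda^{21}_{(q)}(\Lambda^{11}_{(q)})^{-1},
\end{equation}
and
\begin{equation}\label{update}
  A^{(q+1)}=A^{(q)}
  \begin{pmatrix}I&-U_{(q)}\\0&I\end{pmatrix}
  \begin{pmatrix}I&0\\L_{(q)}&I\end{pmatrix}.
\end{equation}
All these matrices are functions of $(y,z,\eps)$. We need only two
blocks of the update,
\begin{align}
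  A_1^{(q+1)}&=A_1^{(q)}+A_2^{(q)}L_{(q)}-A_1^{(q)}U_{(q)}L_{(q)},
  \label{A1}\\
  B^1_{(q+1)}&=B^1_{(q)}+U_{(q)}B^2_{(q)}.\label{B1}
\end{align}

\subsection{Approximation of the Slow Manifold}

The CSP manifold $\Ke^{(q)}$ is the graph of the solution
$z=\psi_{(q)}(y,\eps)$ near $h_0(y)$ of
\begin{equation}\label{cspm}
  \Phi_q(y,z,\eps):=
  B^1_{(q)}(y,\psi_{(q-1)}(y,\eps),\eps)\,g(y,z,\eps)=0 .
\end{equation}
The matrix $B_{(0)}$ is constant, so $\psi_{(-1)}$ is immaterial. We set
$\psi_{(-1)}=h_0$.

\begin{THEOREM}[{\cite[Theorem~3.1]{ZKK1}}]\label{t-slow}
For each $q\ge0$ and all sufficiently small $\eps$, the function
$\psi_{(q)}$ is well defined and smooth, and
$\psi_{(q)}=h_\eps+\Oh(\eps^{q+1})$.
\end{THEOREM}

\subsection{Approximation of the Fast Fibers}

The CSP fiber $\Le^{(q)}(y)$ is the column space of
$A_1^{(q)}(y,\psi_{(q)}(y,\eps),\eps)$. Let $A_{11}^{(q)}$ and
$A_{21}^{(q)}$ consist of the first $m$ and last $n$ rows of
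$A_1^{(q)}$. The column space of $A_1^{(q)}$ has slope
\[
  X^{(q)}(y,z,\eps)=A_{11}^{(q)}\,(A_{21}^{(q)})^{-1};
\]
the inverse exists for small $\eps$ by Lemma~\ref{l-zero} below. The
main result is the following.

\begin{THEOREM}\label{t-fast}
For each $q\ge0$, uniformly in $y\in K$,
\begin{equation}\label{main}
  X^{(q)}(y,\psi_{(q)}(y,\eps),\eps)=X(y,\eps)+\Oh(\eps^{q+1}).
\end{equation}
That is, $\Le^{(q)}(y)$ and $\mathcal{T}_p\Fe$, with $p=(y,h_\eps(y))$,
have the same asymptotic expansion through order $\eps^q$.
Equation~\eqref{main} remains true if $\psi_{(q)}$ is replaced by
$\psi_{(q-1)}$.
\end{THEOREM}

\noindent\textbf{Remark 3.1.}
Apart from its last sentence, this is~\cite[Theorem~3.2]{ZKK2}.
Remark~3.4 of that paper allows for the loss of an order when
$A_1^{(q)}$ is evaluated on $\Ke^{(q-1)}$, while Remarks~5.1 and~5.2
there find no loss in an example. The last sentence shows that there is
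never a loss.

\section{Proof of Theorems~\ref{t-slow} and~\ref{t-fast}}\label{s-proof}

To prove the theorems for all $q\le N$, we apply
Theorem~\ref{t-fenichel} with $r=N+2$. Section~\ref{ss-lemmas} contains
two elementary lemmas. Each theorem then follows from one identity.

\subsection{Two Lemmas}\label{ss-lemmas}

\begin{LEMMA}\label{l-zero}
For each $q$, the iterate $A^{(q)}$ is defined and smooth on $W$ for
small $\eps\ge0$. At $\eps=0$, everywhere on $W$,
\[
  A_1^{(q)}=A_1^{(0)},\qquad
  \Lambda^{11}_{(q)}=J:=S^{-1}(D_zg_2)S,\qquad L_{(q)}=0 .
\]
Hence $(\Lambda^{11}_{(q)})^{-1}$ and $U_{(q)}$ are bounded, and
$L_{(q)}=\Oh(\eps)$, uniformly on $W$.
\end{LEMMA}

\begin{PROOF}
Suppose that $A^{(q)}$ is smooth and invertible and that
$A_1^{(q)}=A_1^{(0)}$ at $\eps=0$, as is true for $q=0$. At $\eps=0$,
the matrix $A_1^{(q)}$ is then independent of $x$, and $g=(0,g_2)$, so
\[
  [A_1^{(q)},g]=(Dg)A_1^{(0)}=A_1^{(q)}J .
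\]
Multiplying by $B_{(q)}$ gives $\Lambda^{11}_{(q)}=J$ and
$\Lambda^{21}_{(q)}=0$. Since $J$ is invertible on the compact set $W$,
the matrices $U_{(q)}$ and $L_{(q)}$ are smooth for small $\eps$, and
$L_{(q)}=0$ at $\eps=0$. By~\eqref{update} and~\eqref{A1}, the
supposition holds for $q+1$.
\end{PROOF}

\begin{LEMMA}\label{l-gain}
Let $u(x,\eps)$ be of class $C^{r-1}$, and let $1\le k\le r-2$. If
$u=\Oh(\eps^k)$ on $\Me$, then $du/dt=\Oh(\eps^{k+1})$ on $\Me$.
\end{LEMMA}

\begin{PROOF}
Put $\bar u(y,\eps)=u(y,h_\eps(y),\eps)$. By hypothesis,
$\partial_\eps^j\bar u(y,0)=0$ for all $y\in K$ and $j<k$.
Differentiating in $y$, we see that the $C^k$ function $D_y\bar u$ has
the same property, so $D_y\bar u=\Oh(\eps^k)$ by Taylor's theorem. Since
$\Me$ is invariant, $du/dt=\eps(D_y\bar u)G$ on $\Me$.
\end{PROOF}

\subsection{Proof of Theorem~\ref{t-slow}}\label{ss-slowproof}

Equations~\eqref{B1}, \eqref{UL}, and~\eqref{f-ode} give
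\begin{equation}\label{f-rec}
  f^1_{(q+1)}=f^1_{(q)}+U_{(q)}f^2_{(q)}
  =(\Lambda^{11}_{(q)})^{-1}\,\frac{df^1_{(q)}}{dt}.
\end{equation}
On $\Me$ we have $g=\Oh(\eps)$, and hence $f^1_{(0)}=\Oh(\eps)$. By the
two lemmas and induction, $f^1_{(q)}=\Oh(\eps^{q+1})$ on $\Me$ for all
$q\le N$.

Now assume that $\psi_{(q-1)}$ is smooth and equals
$h_\eps+\Oh(\eps^q)$, as is true for $q=0$. At $\eps=0$ we have
$g=A_1^{(0)}S^{-1}g_2$ and, by Lemma~\ref{l-zero},
$B^1_{(q)}A_1^{(0)}=I$. Thus $\Phi_q=S^{-1}g_2$ at $\eps=0$, and
$D_z\Phi_q$ has a bounded inverse near $\Mo$ for small $\eps$. The
implicit function theorem gives a unique smooth solution $\psi_{(q)}$
of~\eqref{cspm} near $h_0$, together with the bound
\[
  |\psi_{(q)}-h_\eps|\le C\,|\Phi_q(y,h_\eps,\eps)| .
\]
Replacing $\psi_{(q-1)}$ by $h_\eps$ in $\Phi_q(y,h_\eps,\eps)$ changes
the factor $B^1_{(q)}$ by $\Oh(\eps^q)$, and the factor $g$ is
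$\Oh(\eps)$. Therefore
\[
  \Phi_q(y,h_\eps,\eps)=f^1_{(q)}(y,h_\eps,\eps)+\Oh(\eps^{q+1})
  =\Oh(\eps^{q+1}),
\]
which completes the induction.

\subsection{Proof of Theorem~\ref{t-fast}}\label{ss-fastproof}

Define $E_q=(D\pi)A_1^{(q)}$. This matrix function is of class $C^{r-1}$
for every $q$.

\medskip\noindent\textbf{Step 1. The recursion.}
By~\eqref{Lambda},
$[A_1^{(q)},g]=A_1^{(q)}\Lambda^{11}_{(q)}+A_2^{(q)}\Lambda^{21}_{(q)}$,
so~\eqref{A1} can be written as
\begin{equation}\label{power}
  A_1^{(q+1)}=[A_1^{(q)},g]\,(\Lambda^{11}_{(q)})^{-1}
  -A_1^{(q)}U_{(q)}L_{(q)} .
\end{equation}
For any vector field $a$, differentiate the second identity
in~\eqref{pi} along $a$, and differentiate $(D\pi)a$ along $g$:
\begin{align*}
  D^2\pi(a,g)+(D\pi)(Dg)a&=\eps\,(D_yG)(D\pi)a,\\
  D^2\pi(g,a)+(D\pi)\frac{da}{dt}&=\frac{d}{dt}\bigl((D\pi)a\bigr).
\end{align*}
Here $D_yG$ is evaluated at $(\pi,\eps)$. Subtraction gives
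\[
  (D\pi)[a,g]=\eps\,(D_yG)(D\pi)a-\frac{d}{dt}\bigl((D\pi)a\bigr).
\]
Applying $D\pi$ to~\eqref{power}, we obtain the exact recursion
\begin{equation}\label{E-rec}
  E_{q+1}=\Bigl(\eps\,(D_yG)E_q-\frac{dE_q}{dt}\Bigr)
  (\Lambda^{11}_{(q)})^{-1}-E_qU_{(q)}L_{(q)} .
\end{equation}

\noindent\textbf{Step 2. The induction.}
At $\eps=0$ we have $D\pi=(I,0)$, so $E_0=(D_z\pi)S=\Oh(\eps)$. Suppose
that $q<N$ and $E_q=\Oh(\eps^{q+1})$ on $\Me$. Each of the three terms
in~\eqref{E-rec} is then $\Oh(\eps^{q+2})$ on $\Me$: the first by its
explicit factor $\eps$, the second by Lemma~\ref{l-gain}, and the third
because $L_{(q)}=\Oh(\eps)$. Hence $E_q=\Oh(\eps^{q+1})$ on $\Me$ for
all $q\le N$.

\medskip\noindent\textbf{Step 3. The slopes.}
Since $E_q=(D_y\pi)A_{11}^{(q)}+(D_z\pi)A_{21}^{(q)}$,
Eq.~\eqref{X} gives
\begin{equation}\label{slopes}
  X^{(q)}-X=(D_y\pi)^{-1}E_q\,(A_{21}^{(q)})^{-1}=\Oh(\eps^{q+1})
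  \quad\text{on }\Me .
\end{equation}
By Lemma~\ref{l-zero}, the smooth function $X^{(q)}$ vanishes
identically on $W$ at $\eps=0$, so $D_zX^{(q)}=\Oh(\eps)$. Moving $z$
from $h_\eps$ by $\Oh(\eps^q)$ therefore changes $X^{(q)}$ by
$\Oh(\eps^{q+1})$. By Theorem~\ref{t-slow}, this covers both
$z=\psi_{(q)}$ and $z=\psi_{(q-1)}$. Theorem~\ref{t-fast} is proved.

\section{The Michaelis--Menten--Henri Model}\label{s-mmh}

We illustrate the recursion on the example of~\cite[Section~5]{ZKK2},
\[
  \frac{ds}{dt}=\eps\bigl(-s+(s+\kappa-\lambda)c\bigr),\qquad
  \frac{dc}{dt}=s-(s+\kappa)c,
\]
with $y=s\ge0$, $z=c$, and $\kappa>\lambda>0$. Put $\sigma=s+\kappa$ and
$\mu=1-\lambda/\sigma$. Then $h_0=s/\sigma$ and
$G=-\lambda s/\sigma+\Oh(\eps)$. With $A_1^{(0)}=(0,1)^T$ and
$A_2^{(0)}=(1,0)^T$,
\[
  \Lambda^{11}_{(0)}=-\sigma,\quad U_{(0)}=\frac{c-1}{\sigma},\quad
  L_{(0)}=-\eps\mu,\quad
  A_1^{(1)}=\begin{pmatrix}-\eps\mu\\ 1+\eps\mu(c-1)/\sigma\end{pmatrix}.
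\]
On each of $\Ke^{(0)}$, $\Ke^{(1)}$, and $\Me$, the slope is
\[
  X^{(1)}=-\eps\mu-\eps^2\,\frac{\kappa\mu^2}{\sigma^2}+\Oh(\eps^3).
\]
Theorem~\ref{t-fast} gives $X=-\eps\mu+\Oh(\eps^2)$, so
$E_0=\eps\mu+\Oh(\eps^2)$ on $\Me$ by~\eqref{slopes}. The
recursion~\eqref{E-rec} now yields
\[
  E_1=\eps^2\left(
  \frac{\lambda\,(\kappa(\sigma-\lambda)-\lambda s)}{\sigma^4}
  -\frac{\kappa\mu^2}{\sigma^2}\right)+\Oh(\eps^3)
  \quad\text{on }\Me .
\]
Using~\eqref{slopes} once more, we find
\[
  X=X^{(1)}-E_1+\Oh(\eps^3)
  =-\eps\mu-\eps^2\,
  \frac{\lambda\,(\kappa(\sigma-\lambda)-\lambda s)}{\sigma^4}
  +\Oh(\eps^3).
\]
This agrees with the fiber direction found in~\cite[Section~5.2]{ZKK2}
by integrating the equations order by order.

\section{Discussion}\label{s-disc}

The proof in~\cite{ZKK2} shows that $\Lambda_{(q)}$ approaches
block-diagonal form and that the whole basis approaches an ideal one.
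The present proof needs neither fact, because~\eqref{f-rec}
and~\eqref{E-rec} are homogeneous in the errors $f^1_{(q)}$ and $E_q$.
The other quantities enter only as coefficients, and their values at
$\eps=0$ tell us all we need about them. In addition, the estimates are
made on the invariant manifold $\Me$, where a time derivative gains an
order. The CSP manifolds, which are not invariant, enter only afterward.

The order in Theorem~\ref{t-fast} cannot be improved. Consider
$dy/dt=\eps(y+z)$, $dz/dt=-z$, with the initial basis of
Section~\ref{s-mmh}. The fast fibers are lines of slope
$X=-\eps/(1+\eps)$. For every $q$ one has $U_{(q)}=0$,
$\Lambda^{11}_{(q)}=-1$, and $X^{(q+1)}=-\eps(1+X^{(q)})$, with
$X^{(0)}=0$. Hence
\[
  X^{(q)}-X=(-1)^q\,\frac{\eps^{q+1}}{1+\eps}.
\]

\end{document}
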